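# Worst-case efficiency of stepped-wedge cluster randomized trials when the within-cluster correlation decays over time

Claude

*Autonomous unpublished manuscript*

## Abstract

The most efficient allocation of clusters to sequences in a stepped-wedge cluster randomized trial (SW-CRT) depends on a correlation structure that is rarely known in advance. Previous work has determined worst-case efficiencies, and a maximin design, when the correlation is exchangeable. The corresponding problem for decaying correlation has remained open. Here, we consider all completely monotone covariances, a class that contains the exchangeable, nested exchangeable and exponential decay models and all their sums. For every number of periods $J\ge3$, we prove that independence is the least favorable member of this class for the standard SW-CRT. Its worst-case efficiency, relative to the best allocation for the true covariance, is exactly $2(J-2)/\{3(J-1)\}$. Independence is also least favorable for a range of hybrid designs, one of which is always more than 73% efficient. In contrast, the design that guarantees 86.6% under exchangeability can fall to 63.4% in long trials. When rotating cohorts are also admitted, we show that the best possible guarantee tends to $2/3$ as $J\to\infty$, and that only asymptotically equal allocation attains it.

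**Keywords:** stepped-wedge cluster randomized trial, maximin design, decaying correlation, completely monotone covariance, generalized least squares

## 1 Introduction

In a longitudinal cluster randomized trial, groups of individuals are followed over several periods, and each group is randomized to a sequence of treatment conditions. When the treatment cannot be withdrawn, a sequence is determined by its crossover time. A parallel trial uses only the always-treated and never-treated sequences. The standard stepped-wedge cluster randomized trial (SW-CRT) divides the clusters equally among all the others [1]. Hybrid designs combine the two [2].

The best choice depends on how outcomes are correlated within a cluster. Under exchangeable correlation, optimal allocations are known in closed form [2–4], and Xiong et al. [5] give related results for panel experiments. However, correlation often decays with the time between measurements, which can substantially change the precision of a design [6]. Optimal allocations under decay have been computed for specified parameter values [7,8], but investigators seldom know those values, or even the form of the decay.

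It is therefore natural to ask how much efficiency a design can guarantee without this knowledge. Girling and Hemming [2] answered this question for exchangeable models, including those with cluster-period and closed-cohort effects. In large studies, the SW-CRT guarantees $2/3$ of the optimal precision, and a particular hybrid design achieves the best possible guarantee of 86.6%. Their argument rests on an explicit precision formula. In a later review, Watson, Girling and Hemming [8] note that this approach does not carry over to more complex covariance structures. To our knowledge, no sharp guarantee has been available even for exponential decay.

In this article, we obtain exact guarantees over a nonparametric class of decaying covariances. Section 2 defines the designs and the efficiency criterion. Section 3 introduces the covariance models and a precision formula that holds for every stationary covariance. Section 4 reviews the exchangeable case and then states the main results. Section 5 gives a numerical illustration and Section 6 concludes. Proofs are in the Appendices.

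## 2 Designs and efficiency

Consider $I$ clusters of equal size, each observed in periods $j=1,\dots,J$, with $J\ge3$. Sequence $a\in\{0,\dots,J\}$ receives the control for the first $a$ periods and has treatment vector $x_a=(1\{j>a\})_{j=1}^J$. If cluster $i$ is assigned to sequence $a_i$, its vector of cluster-period means is

$$Y_i=x_{a_i}\theta+\phi+\epsilon_i .$$

Here $\theta$ is the treatment effect and $\phi$ contains unrestricted period effects. The errors $\epsilon_i$ are independent, with mean zero and positive definite covariance $V$.

A design is a probability vector $p=(p_0,\dots,p_J)$ giving the share of clusters in each sequence. Write $\Omega=V^{-1}$ and $\bar x=\sum_ap_ax_a$. The generalized least squares (GLS) estimator of $\theta$ has variance $1/\{I\,P_V(p)\}$, where

$$P_V(p)=\sum_{a=0}^Jp_a(x_a-\bar x)'\Omega(x_a-\bar x). \tag{1}$$

The efficiency of $p$ is

$$\operatorname{Eff}(p,V)=\frac{P_V(p)}{\max_qP_V(q)} .$$

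The maximum is over all designs, so a lower bound on efficiency also holds against every allocation of whole clusters. A design is *maximin* over a class of covariances if it maximizes the infimum of $\operatorname{Eff}(p,V)$ over that class.

For $0\le\beta\le J/(J-1)$, the hybrid design $p^\beta$ is

$$p^\beta_1=\dots=p^\beta_{J-1}=\frac\beta J,\qquad p^\beta_0=p^\beta_J=\frac12\left(1-\beta\,\frac{J-1}{J}\right).$$

The parallel design has $\beta=0$, and equal allocation to all $J+1$ sequences has $\beta=J/(J+1)$. The standard SW-CRT, denoted $p^{SW}$, has $\beta=J/(J-1)$.

## 3 Analytic models

We consider stationary covariances $V_{jl}=r(|j-l|)$. The *completely monotone* class $\mathcal C_J$ consists of those with

$$r(h)=\int_{[0,1]}\rho^h\,\mu(d\rho), \tag{2}$$

where $\mu$ is a finite nonnegative measure with $\mu([0,1))>0$, and $0^0=1$.

An atom at $0$ represents residual and cluster-period variation. An atom at $1$ represents a cluster or closed-cohort random intercept, and an atom in $(0,1)$ gives exponential decay. Accordingly, $\mathcal C_J$ contains every model of the form

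$$r(h)=\sigma^2\,1\{h=0\}+\tau_1^2\rho^h+\tau_2^2 ,\qquad \sigma^2>0,\quad 0\le\rho\le1 .$$

It also contains sums of any number of decay terms, and power laws such as $(1+h)^{-\alpha}$ with $\alpha>0$.

The *rotation* class $\mathcal R_J$ consists of the covariances

$$r(h)=\max(L-h,0),\qquad L=1,\dots,J. \tag{3}$$

Up to scale, these arise in an open cohort in which each participant stays for $L$ periods [9], in the limit where variation between participants dominates all other sources.

We now rewrite (1) in terms of GLS weights. Define centered time $t_j=(2j-J-1)/J$ and the matrix $S_{jl}=\operatorname{sign}(j-l)$, and let

$$s=\Omega\mathbf 1,\qquad d=\Omega t,\qquad R=\mathbf 1's,\qquad u=\frac JR\,s,\qquad f=d-\frac1J\,Ss .$$

The vectors $s$ and $d$ are proportional to the GLS weights for a mean and for a linear trend. We describe a design by $Q=2\bar x-\mathbf 1\in[-1,1]^J$. For the hybrid design, $Q=\beta t$.

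**Lemma 1.** *For every positive definite stationary covariance and every design,*

$$4P_V(p)=R+2\sum_{j=1}^Ju_jf_jQ_j-Q'\Omega Q. \tag{4}$$

The proof is in Appendix A.

Write $j^*=J+1-j$, and call a vector *even* if $v_{j^*}=v_j$ and *odd* if $v_{j^*}=-v_j$. Call it *U-shaped* if it is nonnegative, even and nondecreasing in $|t_j|$. By stationarity, $s$ is even, while $d$ and $f$ are odd. Complete monotonicity also determines the signs and shapes of these weights.

**Lemma 2.** *Let $V\in\mathcal C_J$. Put $w_j=f_j/t_j$, with $w_j=0$ if $t_j=0$. Then:*

*(a) $u$ is U-shaped;*

*(b) $w$ is U-shaped;*

*(c) every odd vector $Q$ satisfies $Q'\Omega Q\ge\sum_{j:\,t_j\ne0}(d_j/t_j)\,Q_j^2$.*

Part (a) is a discrete counterpart of results of Alfonsi and Schied [10] and Schied and Strehle [11] on energy minimization with completely monotone kernels. All three parts are proved in Appendix B.

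## 4 Behavior of designs with an unknown correlation structure

### 4.1 Behavior with a true underlying exchangeable correlation

We begin with the case studied by Girling and Hemming [2]. Up to scale, $\Omega=\mathbb I_J-(\gamma/J)\mathbf 1\mathbf 1'$ for some $\gamma\in[0,1)$. Then $u=\mathbf 1$ and $f=\gamma t$, and (4) is maximized by the hybrid design with $\beta=\gamma$.

Under independence ($\gamma=0$), the efficiency of $p^\beta$ is

$$c_J(\beta)=1-\frac{\beta^2}{3}\left(1-\frac1{J^2}\right). \tag{5}$$

As $\gamma\to1$, it tends to $2\beta-\beta^2$. Balancing these two values for large $J$ gives their maximin design, which has $\beta=(3-\sqrt3)/2\approx0.634$ and guarantee $\sqrt3/2\approx0.866$.

### 4.2 Behavior with a true underlying decaying correlation

Under decay, the optimal design need not be a hybrid. Nevertheless, designs that are mostly stepped never do worse against it than they do under independence.

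**Theorem 1.** *Let $J\ge3$ and $9/10\le\beta\le J/(J-1)$. Then*

$$\min_{V\in\mathcal C_J}\operatorname{Eff}(p^\beta,V)=c_J(\beta),$$

*and the minimum is attained under independence. In particular,*

$$\min_{V\in\mathcal C_J}\operatorname{Eff}(p^{SW},V)=\frac{2(J-2)}{3(J-1)},\qquad 
\min_{V\in\mathcal C_J}\operatorname{Eff}(p^{9/10},V)=0.73+\frac{0.27}{J^2}.$$

The proof is in Appendix C. Some lower restriction on $\beta$ is necessary, because the always-treated and never-treated sequences contribute little when decay is slow.

**Proposition 1.** *For $r(h)=\rho^h$,*

$$\lim_{\rho\uparrow1}\operatorname{Eff}(p^\beta,V)=\frac{\beta(J-\beta)(J-1)^2}{J^2(J-2)} . \tag{6}$$

*Consequently, as $J\to\infty$, the worst-case efficiency over $\mathcal C_J$ is at most $0.634+o(1)$ for the design of Girling and Hemming. No hybrid design guarantees more than $(\sqrt{21}-3)/2+o(1)\approx0.791$.*

The proof is in Appendix D. Thus allowing for decay reverses a known ranking. In long trials, the design that is maximin under exchangeability has a weaker guarantee than the standard SW-CRT.

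### 4.3 Behavior when a rotating cohort is also possible

With the rotation covariances included, the maximin problem has an asymptotically exact solution among all designs. Define

$$M_J(p)=\inf_{V\in\mathcal C_J\cup\mathcal R_J}\operatorname{Eff}(p,V),\qquad F_p(x)=\sum_{a\le Jx}p_a\quad(0\le x\le1).$$

**Theorem 2.** *There is an absolute constant $C$ such that, for every $J\ge3$ and every design $p$,*

$$M_J(p^{SW})\ge\frac23-\frac2{J-1},\qquad 
M_J(p)\le\frac23-2\int_0^1\{F_p(x)-x\}^2\,dx+\frac C{\sqrt J}.$$

*Hence the maximin efficiency tends to $2/3$, and the standard SW-CRT attains this limit. For any sequence of designs attaining it, the distribution of scaled crossover times converges to the uniform distribution.*

The proof is in Appendix E. Independence favors crossover at the two ends of the study, whereas rotation favors crossover near its middle. Equal allocation is asymptotically the unique best compromise.

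## 5 Numerical illustration

Table 1 compares five designs with $J=9$ periods. All entries are evaluated from the formulas in Section 4.

**Table 1.** Efficiency relative to the optimal design, for $J=9$.

| Design | $\beta$ | Independence | Exchangeable, $\gamma\to1$ | Exponential decay, $\rho\to1$ | Worst case over $\mathcal C_9$ |
|---|---|---|---|---|---|
| Parallel | 0 | 1.000 | 0 | 0 | 0 |
| Girling–Hemming | 0.634 | 0.868 | 0.866 | 0.599 | at most 0.599 |
| Equal allocation to all 10 sequences | 0.9 | 0.733 | 0.990 | 0.823 | 0.733 |
| Half allocation to the two end sequences | 1 | 0.671 | 1.000 | 0.903 | 0.671 |
| Standard SW-CRT | 1.125 | 0.583 | 0.984 | 1.000 | 0.583 |

The third design can be run with any multiple of ten clusters. For every completely monotone covariance, its variance is at most $15/11$ times that of the best design with the same number of clusters.

## 6 Discussion

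We have determined the exact worst-case efficiency of the standard SW-CRT, and of nearby hybrid designs, over a class containing the commonly used decay models. The argument never requires the optimal design. It uses only the identity (4) and the signs and shapes of the GLS weights.

### 6.1 Limitations

We have not found the exact maximin design over $\mathcal C_J$ alone. For large $J$, its guarantee lies between $0.73$ (Theorem 1) and the exchangeable value $0.866$ [2]. We do not claim that the threshold $9/10$ in Theorem 1 is the smallest possible.

Theorem 2 is asymptotic, and the rotation covariances that make it sharp have no independent residual component. It does not cover sums of rotation and completely monotone covariances. We conjecture that the limit $2/3$ holds over all nonnegative, decreasing, convex covariance functions, but have not proved this.

Throughout, the covariance is unknown when the design is chosen but correctly specified in the analysis. We also assume equal cluster sizes and a constant treatment effect. Effects that change with exposure time call for a different analysis [12], and our guarantees do not apply to it.

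### 6.2 Conclusions

Completely monotone decay never makes the standard SW-CRT less efficient, relative to the optimum, than it is under independence. Where always-treated and never-treated sequences are feasible, a small allocation to them raises the guarantee above 73%. The larger allocation suggested by exchangeable models can lower it.

## References

1. Hussey MA, Hughes JP. Design and analysis of stepped wedge cluster randomized trials. *Contemp Clin Trials.* 2007;28:182–191.
2. Girling AJ, Hemming K. Statistical efficiency and optimal design for stepped cluster studies under linear mixed effects models. *Stat Med.* 2016;35:2149–2166.
3. Lawrie J, Carlin JB, Forbes AB. Optimal stepped wedge designs. *Stat Probab Lett.* 2015;99:210–214.
4. Zhan Z, de Bock GH, van den Heuvel ER. Optimal unidirectional switch designs. *Stat Med.* 2018;37.
5. Xiong R, Athey S, Bayati M, Imbens G. Optimal experimental design for staggered rollouts. *Manage Sci.* 2024;70.
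6. Kasza J, Hemming K, Hooper R, Matthews JNS, Forbes AB. Impact of non-uniform correlation structure on sample size and power in multiple-period cluster randomised trials. *Stat Methods Med Res.* 2019;28:703–716.
7. Moerbeek M. Optimal allocation of clusters in stepped wedge designs with a decaying correlation structure. *PLoS One.* 2023;18.
8. Watson SI, Girling A, Hemming K. Optimal study designs for cluster randomised trials: an overview of methods and results. *Stat Methods Med Res.* 2023;32:2135–2157.
9. Kasza J, Hooper R, Copas A, Forbes AB. Sample size and power calculations for open cohort longitudinal cluster randomized trials. *Stat Med.* 2020;39:1871–1883.
10. Alfonsi A, Schied A. Capacitary measures for completely monotone kernels via singular control. arXiv:1201.2756.
11. Schied A, Strehle E. On the minimizers of energy forms with completely monotone kernel. arXiv:1706.04844.
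12. Kenny A, Voldal EC, Xia F, Heagerty PJ, Hughes JP. Analysis of stepped wedge cluster randomized trials in the presence of a time-varying treatment effect. *Stat Med.* 2022;41:4311–4339.
13. Kailath T, Kung SY, Morf M. Displacement ranks of matrices and linear equations. *J Math Anal Appl.* 1979;68:395–407.
14. Doyle PG, Snell JL. *Random Walks and Electric Networks.* Mathematical Association of America; 1984.

## A Appendix: Proof of Lemma 1

We use a low-rank commutator, as in the displacement rank approach to Toeplitz matrices [13]. Extend $r$ evenly to $\mathbb Z$, setting it to zero at lags $|h|\ge J$. Define

$$\chi(m)=\sum_{h\in\mathbb Z}\operatorname{sign}(m-h)\,r(h),\qquad v_l=\sum_{k>J}r(k-l)-\sum_{k\le0}r(k-l).$$

Then $\chi(-m)=-\chi(m)$, the vector $v$ is odd, and $(SV)_{jl}=\chi(j-l)+v_l$. Since $VS=-(SV)'$, we obtain $SV-VS=\mathbf 1v'+v\mathbf 1'$. Multiplying on both sides by $\Omega$ gives

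$$\Omega S-S\Omega=s(\Omega v)'+(\Omega v)s'. \tag{7}$$

Apply (7) to $\mathbf 1$, using $S\mathbf 1=Jt$ and $v's=0$. This gives $Jd-Ss=R\,\Omega v$, so $\Omega v=Jf/R$. Since $S\Omega=-(\Omega S)'$, the diagonal of (7) now yields $(\Omega S)_{jj}=u_jf_j$.

Let $z_a=2x_a-\mathbf 1$, and let $e_j$ be the $j$th unit vector. We have $z_{j-1}-z_j=2e_j$ and $z_{j-1}+z_j=2Se_j$. Therefore

$$z_{j-1}'\Omega z_{j-1}-z_j'\Omega z_j=4u_jf_j .$$

Because $z_J=-\mathbf 1$, summing gives $z_a'\Omega z_a=R+4\sum_{j>a}u_jf_j$. Hence

$$4P_V(p)=\sum_ap_az_a'\Omega z_a-Q'\Omega Q=R+4\sum_ju_jf_j\bar x_j-Q'\Omega Q .$$

Finally, $\bar x_j=(1+Q_j)/2$, and $\sum_ju_jf_j=0$ because $u$ is even and $f$ is odd. This proves (4). $\square$

## B Appendix: Proof of Lemma 2

All three conclusions are preserved when $V$ converges to a positive definite limit. We may therefore assume that $\mu$ has an atom $\mu_0>0$ at zero and a finite, nonempty set of further atoms $\rho_k\in(0,1)$, and no other mass. Use (2) to define $r(|h|)$ on all of $\mathbb Z$. Let $m=(J+1)/2$, and extend the reflection $j^*=2m-j$ to $\mathbb Z$.

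**The inverse on the whole line.** In terms of $x=2-2\cos\omega$, the Fourier transform of $r$ is

$$A(x)=\mu_0+\sum_k\frac{a_k}{x+x_k},\qquad a_k>0,\quad x_k=\frac{(1-\rho_k)^2}{\rho_k}>0 .$$

This rational function is strictly decreasing on each interval of its domain. It has one simple zero between each pair of consecutive poles and one to the left of all the poles. By counting degrees, these are all its zeros. Writing them as $-\xi_k<0$, we have

$$\frac1{A(x)}=\frac1{\mu_0}-\sum_k\frac{|A'(-\xi_k)|^{-1}}{x+\xi_k}.$$

Each $1/(x+\xi_k)$ is the Fourier transform of a positive multiple of $e^{-\nu_k|h|}$, for some $\nu_k>0$. The inverse of convolution by $r$ is therefore

$$(\Lambda\eta)_j=\kappa\eta_j+\sum_{l\ne j}\lambda(|j-l|)(\eta_j-\eta_l),\qquad \lambda(h)=\sum_kb_ke^{-\nu_kh},$$

where $\kappa=1/A(0)>0$ and $b_k>0$. Put $\bar\lambda=\sum_{h\ne0}\lambda(|h|)$. For odd $\eta$ and $j>m$, pairing each $l$ with $l^*$ gives

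$$(\Lambda\eta)_j=\{\kappa+\bar\lambda+\lambda(j-j^*)\}\eta_j-\sum_{l>m,\ l\ne j}K(j,l)\eta_l, \tag{8}$$

where $K(j,l)=\lambda(|j-l|)-\lambda(j-l^*)\ge0$.

**Maximum principle.** Suppose that $\eta$ is bounded and that, at each $j$, either $\eta_j\ge0$ or $(\Lambda\eta)_j\ge0$. Then $\eta\ge0$. Indeed, if $\inf\eta=-B<0$, each $j$ would satisfy $\eta_j\ge-B\bar\lambda/(\kappa+\bar\lambda)$, a contradiction. By (8), the same principle holds on $\{j>m\}$ for bounded odd sequences.

For $v\in\mathbb R^J$, let $\tilde v$ be the convolution of $r$ with $\Omega v$ padded by zeros. The sequence $\tilde v$ is summable and agrees with $v$ on the window $\{1,\dots,J\}$. It is even or odd whenever $v$ is. Also, $\Lambda\tilde v$ equals $\Omega v$ on the window and vanishes elsewhere.

**Part (a).** The even sequence $\eta=1-\tilde{\mathbf 1}$ vanishes on the window and satisfies $\Lambda\eta=\kappa$ outside it. Hence $\eta\ge0$. For $j$ in the window,

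$$s_j=\kappa-(\Lambda\eta)_j=\kappa+\sum_{l>J}\sum_k2b_k\eta_l\,e^{-\nu_k(l-m)}\cosh\{\nu_k(j-m)\}.$$

Thus $s$ and $u$ are U-shaped.

**Part (b).** Define $\Phi_j=\sum_{l\in\mathbb Z}\operatorname{sign}(j-l)\tilde{\mathbf 1}_l$, which is bounded and odd. On the window, the two exterior contributions cancel, so $\Phi=Jt$ there. Since convolutions commute,

$$(\Lambda\Phi)_j=\sum_{l=1}^J\operatorname{sign}(j-l)s_l .$$

This equals $(Ss)_j$ on the window and $R$ for $j>J$.

The odd sequence $\eta=\Phi-J\tilde t$ therefore vanishes on the window and has $(\Lambda\eta)_j=R>0$ for $j>J$. By the maximum principle, $\eta_l\ge0$ for $l>J$. For $m<j\le J$, equation (8) gives

$$Jf_j=-(\Lambda\eta)_j=\sum_{l>J}\sum_k2b_k\eta_l\,e^{-\nu_k(l-m)}\sinh\{\nu_k(j-m)\}.$$

Since $t_j=2(j-m)/J$ and $\sinh(x)/x$ increases on $(0,\infty)$, the vector $w$ is U-shaped.

**Part (c).** For $j,l\in(m,J]$, let $B_{jl}=\Omega_{jl}-\Omega_{jl^*}$. This matrix is symmetric. Take $v=e_l-e_{l^*}$. The maximum principle gives $\tilde v\ge0$ to the right of $m$. For $j\ne l$ we have $\tilde v_j=0$, so (8) shows that $B_{jl}=(\Lambda\tilde v)_j\le0$.

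Since $\sum_lB_{jl}t_l=d_j$, expanding the squares verifies the standard ground-state identity

$$\sum_{j,l}B_{jl}Q_jQ_l-\sum_j\frac{d_j}{t_j}Q_j^2=\sum_{j<l}(-B_{jl})\,t_jt_l\left(\frac{Q_j}{t_j}-\frac{Q_l}{t_l}\right)^2\ge0,$$

with all indices in $(m,J]$. For odd $Q$, doubling this inequality gives (c). $\square$

## C Appendix: Proof of Theorem 1

Write $\langle v\rangle=J^{-1}\sum_jv_j$. Then $\langle t^2\rangle=(1-J^{-2})/3$, and $c=c_J(\beta)=1-\beta^2\langle t^2\rangle$ is positive on the stated range of $\beta$. Define the convex function

$$H(x)=\max_{|q|\le1}(2xq-q^2)=\begin{cases}x^2,&|x|\le1,\\2|x|-1,&|x|>1,\end{cases}$$

and set

$$\Psi_j=t_j^2(2\beta u_j-\beta^2)-c\,H(u_jt_j).$$

### C.1 An inequality for U-shaped vectors

**Lemma 3.** *Let $J\ge3$ and $9/10\le\beta\le J/(J-1)$. If $u$ and $w$ are any U-shaped vectors with $\langle u\rangle=1$, then $\sum_jw_j\Psi_j\ge0$.*

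*Proof.* The vector $u$ is a convex combination of $\mathbf 1$ and the step vectors

$$\varepsilon^{-1}1\{|t_j|>1-\varepsilon\},\qquad \varepsilon=2k/J<1,\quad k=1,2,\dots$$

Since $\Psi_j$ is concave in $u_j$, it suffices to consider these vectors.

If $u=\mathbf 1$, then $\Psi_j=t_j^2\{\beta^2\langle t^2\rangle-(1-\beta)^2\}$. This is nonnegative, because $\langle t^2\rangle\ge8/27$ and $|1-\beta|\le\beta/3$.

Now let $u$ be a step vector, so that $2/J\le\varepsilon\le1-1/J$. Off its support, $\Psi_j=-\beta^2t_j^2\le0$. On its support, $\Psi_j/t_j^2$ is nondecreasing in $|t_j|$, because $H(x)/x^2$ is nonincreasing for $x>0$. Thus $\Psi_j$ changes sign at most once as $|t_j|$ increases, and any change is from negative to positive.

It follows that every sum of $\Psi_j$ over a set $\{|t_j|\ge x\}$ is nonnegative, provided that $\langle\Psi\rangle\ge0$. The vector $w$ is a nonnegative combination of indicators of such sets, so it remains to prove $\langle\Psi\rangle\ge0$.

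The $t_j$ are the midpoints of intervals of length $2/J$ that partition $[-1,1]$. Therefore

$$\langle t^2u\rangle=1-\varepsilon+\frac{\varepsilon^2}3-\frac1{3J^2}\ \ge\ \frac{J+1}{3J}\ \ge\ \beta\langle t^2\rangle ,$$

where the first inequality uses $\varepsilon\le1-1/J$. Consequently,

$$\partial_\beta\langle\Psi\rangle=2\langle t^2u\rangle-2\beta\langle t^2\rangle+2\beta\langle t^2\rangle\langle H(ut)\rangle\ge0 .$$

We may therefore take $\beta=0.9$. Then $c=0.73+0.27J^{-2}\le0.76$ and

$$\langle\Psi\rangle=1.53-1.8\varepsilon+0.6\varepsilon^2-0.33J^{-2}-c\,\langle H(ut)\rangle . \tag{9}$$

All decimals in this proof are exact.

*Case $\varepsilon\le2/3$.* By convexity, the midpoint rule underestimates the integral, so

$$\langle H(ut)\rangle\le\int_{1-\varepsilon}^1H(x/\varepsilon)\,dx=2(1-\varepsilon)+D,\qquad D=\frac{\max(2\varepsilon-1,0)^3}{3\varepsilon^2}.$$

Using $J^{-2}\le\varepsilon^2/4$ in (9), we obtain $\langle\Psi\rangle\ge\pi(\varepsilon)-0.76D$, where

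$$\pi(\varepsilon)=0.07-0.34\varepsilon+0.3825\varepsilon^2+0.135\varepsilon^3 .$$

The inequality $(\varepsilon-0.4)^2(\varepsilon+0.8)\ge0$ gives $\varepsilon^3\ge0.48\varepsilon-0.128$. Hence

$$\pi(\varepsilon)\ge0.05272-0.2752\varepsilon+0.3825\varepsilon^2>0,$$

since this quadratic has negative discriminant. This settles $\varepsilon\le1/2$, where $D=0$.

For $1/2\le\varepsilon\le2/3$, convexity of $\pi$ gives $\pi(\varepsilon)\ge0.0125+0.14375(\varepsilon-1/2)$. Also,

$$D=\tfrac13(2\varepsilon-1)(2-1/\varepsilon)^2\le\tfrac16(\varepsilon-1/2).$$

Since $0.76/6<0.14375$, we again have $\langle\Psi\rangle>0$.

*Case $\varepsilon>2/3$.* On the support, $1\le u_j\le3/2$. Using $H(x)\le x^2$,

$$\Psi_j\ge t_j^2(1.8u_j-0.81-0.76u_j^2)\ge0.18\,t_j^2 .$$

Off the support, $\Psi_j=-0.81t_j^2$, and these indices contribute at most $(1-\varepsilon)^3\le1/27$ to $\langle t^2\rangle$. Therefore $\langle\Psi\rangle\ge0.18(8/27)-0.99/27>0$. $\square$

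### C.2 Comparison with the optimal design

Fix $V\in\mathcal C_J$. For $t_j>0$, symmetry gives $(Ss)_j=\sum_{l=j^*}^{j-1}s_l$. By Lemma 2(a), this is a sum of the $Jt_j$ smallest entries of $s$. Hence

$$0\le\frac{(Ss)_j}{t_j}\le R\qquad\text{whenever }t_j\ne0. \tag{10}$$

In particular, $d_j/t_j\ge w_j$.

The precision (1) is concave in $p$ and unchanged by the reflection $a\mapsto J-a$. Averaging an optimal design with its reflection therefore gives an optimal design whose vector $Q$ is odd. By Lemmas 1 and 2 and the first inequality in (10),

$$4\max_qP_V(q)\le R+\sum_jw_j(2u_jt_jQ_j-Q_j^2)\le R+\sum_jw_jH(u_jt_j). \tag{11}$$

For the hybrid design, $Q=\beta t$. The second inequality in (10) gives

$$t'\Omega t=t'f+J^{-1}t'Ss\le\sum_jw_jt_j^2+R\langle t^2\rangle .$$

Lemma 1 then yields

$$4P_V(p^\beta)\ge cR+\sum_jw_jt_j^2(2\beta u_j-\beta^2). \tag{12}$$

Combining (11) and (12) with Lemma 3,

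$$4P_V(p^\beta)-4c\max_qP_V(q)\ge\sum_jw_j\Psi_j\ge0 .$$

Thus $\operatorname{Eff}(p^\beta,V)\ge c$. For $V=\mathbb I_J$ we have $4P_V(p)=J-\sum_jQ_j^2$. The parallel design is then optimal, and $\operatorname{Eff}(p^\beta,V)=c$. $\square$

## D Appendix: Proof of Proposition 1

For $r(h)=\rho^h$,

$$(1-\rho^2)\,v'\Omega v=(1-\rho^2)v_1^2+\sum_{j=2}^J(v_j-\rho v_{j-1})^2 .$$

As $\rho\uparrow1$, it follows from (1) that $(1-\rho^2)P_V(p)$ converges to $\sum_{a=1}^{J-1}p_a(1-p_a)$, uniformly in $p$. The maximum of this limit is $(J-2)/(J-1)$. Its value at $p^\beta$ is $(J-1)(\beta/J)(1-\beta/J)$, which proves (6).

By (5) and (6), the worst-case efficiency of $p^\beta$ is at most $\min(\beta,1-\beta^2/3)+O(1/J)$, uniformly in $\beta$. This minimum is largest at $\beta=(\sqrt{21}-3)/2$, where its two arguments are equal. $\square$

## E Appendix: Proof of Theorem 2

### E.1 Precision under rotation

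Fix $L$ in (3). Form a graph on $\{0,\dots,J\}$ with an edge from $\max(k,0)$ to $\min(k+L,J)$ for each $k=1-L,\dots,J-1$. It consists of $L$ paths from $0$ to $J$, one for each residue modulo $L$, which meet only at their endpoints. Each path has $n$ or $n+1$ interior vertices, where $n=\lfloor(J-1)/L\rfloor$.

For $v\in\mathbb R^J$ with partial sums $\varphi_a=\sum_{j\le a}v_j$,

$$v'Vv=\sum_{\text{edges }(k,l)}(\varphi_k-\varphi_l)^2,\qquad v'(x_a-x_b)=\varphi_b-\varphi_a .$$

Hence $(x_a-x_b)'\Omega(x_a-x_b)$ is the maximum of $(\varphi_b-\varphi_a)^2/v'Vv$. This is the effective resistance between $a$ and $b$ when every edge has unit resistance [14].

Suppose that interior vertex $a$ lies $i_a$ edges from $0$ and $k_a$ edges from $J$ along its path. Put $h_a=i_a/(i_a+k_a)$, with $h_0=0$ and $h_J=1$. For interior vertices $a\le b$ on the same path, put

$$G_{ab}=G_{ba}=\frac{i_ak_b}{i_a+k_a}.$$

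Set all other entries of $G$ to zero, and write $g_a=G_{aa}$. On each path, $G$ is the inverse of the path Laplacian with zero boundary values. The resistance between $0$ and $J$ is $R$, which by the parallel law lies in $[(n+1)/L,\,(n+2)/L]$.

Every $\varphi$ is a multiple of $h$ plus a function vanishing at both endpoints. These two parts are orthogonal for the edge sum above, and the edge sum for $h$ is $1/R$. The resistance between $a$ and $b$ is therefore $g_a+g_b-2G_{ab}+R(h_a-h_b)^2$. Since (1) is half the average of this quantity over independent $a,b\sim p$,

$$P_V(p)=\sum_ap_ag_a-p'Gp+R\operatorname{Var}_p(h). \tag{13}$$

### E.2 The lower bound for the standard design

We have $g_a\le(n+2)h_a(1-h_a)$ and $R\le n+2$. Thus (13) gives, for every design,

$$P_V(p)\le\max_a\{g_a+R(h_a-\tfrac12)^2\}\le\frac{n+2}4 .$$

Along a path with $N$ interior vertices,

$$\sum_ag_a=\frac{N(N+2)}6,\qquad\sum_{a,b}G_{ab}=\frac{N(N+1)(N+2)}{12},\qquad\sum_a(h_a-\tfrac12)^2=\frac{N(N-1)}{12(N+1)} .$$

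The design $p^{SW}$ is uniform on the $J-1$ interior vertices, and $h$ has mean $1/2$ under it. If $n\ge1$, then

$$R\operatorname{Var}(h)\ge\frac{n-1}{12L}\ge\frac{n(n-1)}{12(J-1)} .$$

The resulting lower bound on $R\operatorname{Var}(h)$ also holds for $n=0$. Therefore

$$P_V(p^{SW})\ge\frac{n+2}6-\frac{(n+2)(n+3)-n(n-1)}{12(J-1)}\ge\frac{n+2}6\left(1-\frac3{J-1}\right).$$

So the efficiency is at least $2/3-2/(J-1)$ on $\mathcal R_J$. Theorem 1 gives a larger lower bound on $\mathcal C_J$.

### E.3 The upper bound for an arbitrary design

It suffices to consider large $J$, since $C$ can be increased to cover the remaining values. Take $L=\lceil\sqrt J\rceil$, so that $R\le2$, and write $\alpha_a=a/J$. Here $i_a=\lceil a/L\rceil$ and $k_a=\lceil(J-a)/L\rceil$. The partial derivatives of $ik/(i+k)$ are nonnegative and sum to at most one, so

$$0\le g_a-\frac JL\,\alpha_a(1-\alpha_a)\le1 .$$

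By (13), every design satisfies $P_V(p)\le(J/L)\sum_ap_a\alpha_a(1-\alpha_a)+2$.

Now allocate clusters equally to $L$ consecutive interior sequences within distance $L$ of $J/2$. These vertices lie on different paths, so this design has precision at least

$$\left(1-\frac1L\right)\frac JL\left(\frac14-\frac{L^2}{J^2}\right).$$

Uniformly in $p$, it follows that

$$\operatorname{Eff}(p,V)\le4\sum_ap_a\alpha_a(1-\alpha_a)+O(J^{-1/2})=4\int_0^1(2x-1)F_p(x)\,dx+O(J^{-1/2}).$$

Under independence, $\operatorname{Eff}(p,\mathbb I_J)=4\int_0^1F_p(x)\{1-F_p(x)\}\,dx$. The worst case is no larger than the average of these two efficiencies. Hence

$$M_J(p)\le2\int_0^1\{2xF_p(x)-F_p(x)^2\}\,dx+O(J^{-1/2})=\frac23-2\int_0^1\{F_p(x)-x\}^2\,dx+O(J^{-1/2}).$$

Finally, if $M_J(p)\to2/3$ along a sequence of designs, then $F_p(x)\to x$ in $L^2[0,1]$. Since the $F_p$ are monotone, they converge at every point of $(0,1)$. $\square$
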